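\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sgrp}{\mathrm{S}}
\newcommand{\schub}{\mathfrak{S}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\flag}[1]{\mathrm{Flag}(#1)}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\hh}{\mathsf{h}}

\begin{document}

\title[The permutahedral variety and unimodality]{The permutahedral variety, the Hodge index theorem, and unimodality of generalized Eulerian polynomials}
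\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schubert coefficients of the permutahedral variety, read along the shifts of an indecomposable permutation, form the numerator of a generating series of principal specializations of Schubert polynomials. We prove that this numerator is always unimodal, which answers a question of Nadeau and Tewari. The proof places three consecutive coefficients on one algebraic surface, where the Hodge index theorem yields an inequality that rules out a local minimum.

The argument is a general criterion for unimodality, and it requires neither symmetry nor real roots. We use it to prove the unimodality form of the Neggers--Stanley conjecture for naturally labeled Ferrers posets. Equivalently, every Schubert variety in a Grassmannian has a unimodal $h$-vector. We also prove that every Minkowski sum of coordinate simplices has a unimodal Ehrhart $h^*$-vector, and that the descents of the reduced words of any permutation have a unimodal distribution.
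\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

\subsection{Background}
The permutahedral variety $\Perm_n$ is the closure of a generic torus orbit in the complete flag variety $\flag{n}$. Its cohomology class is determined by the intersection numbers
\[
a_v=\int_{\Perm_n}\sigma_v ,
\]
where $\sigma_v$ is the Schubert class of a permutation $v\in\sgrp_n$ of length $n-1$. Building on work of Klyachko \cite{Kly85} and Postnikov \cite{Pos09}, Nadeau and Tewari \cite{NT20} expressed the $a_v$ through mixed Eulerian numbers and showed that they are positive. They later found a combinatorial rule for them \cite{NT24}. Positivity has since been extended to Schur classes of arbitrary matroids \cite{LS26}.

One result of \cite{NT20} organizes the $a_v$ into polynomials. Given a polynomial $\nu(j)$ of degree $\ell$, we call \emph{numerator} of $\nu$ the polynomial $h(t)$ defined by
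\begin{equation}\label{eq:numerator}
\sum_{j\geq 0}\nu(j)t^j=\frac{h(t)}{(1-t)^{\ell+1}},\qquad h(t)=\sum_{m=0}^{\ell}h_mt^m .
\end{equation}
Let $w\in \sgrp_{p+1}$ be indecomposable of length $\ell\geq1$, and let $\nu_w(j)=\schub_{1^j\times w}(1,1,\ldots)$ be the principal specialization of the shifted Schubert polynomial. By \cite[Theorem 5.8]{NT20}, the numerator of $\nu_w$ is
\begin{equation}\label{eq:hw}
h_w(t)=\sum_{m=0}^{\ell-p}a_{1^m\times w\times 1^{\ell-p-m}}\,t^m .
\end{equation}
Section 9.2 of \cite{NT20} raises the problem of the unimodality, log-concavity and real-rootedness of $h_w$. The case where $w$ is Grassmannian was known from work of Brenti \cite{Bre89}.

\subsection{Motivation}
Numerators of the form \eqref{eq:numerator} are the subject of two older unimodality problems.

The first concerns the descent polynomial $W_{P,\omega}$ of the linear extensions of a labeled poset $(P,\omega)$. Neggers \cite{Neg78} and Stanley conjectured that it is real-rooted. This holds for column-strict labelings of Ferrers posets \cite{Bre89}, but Br\"and\'en \cite{Bra04a} and Stembridge \cite{Ste07} showed that it fails in general. Unimodality was proved for naturally labeled graded posets by Reiner and Welker \cite{RW05}, for sign-graded posets by Br\"and\'en \cite{Bra04b}, and for naturally labeled posets of width two by Alexandersson and Jal \cite{AJ24}. To our knowledge it has remained open even for naturally labeled Ferrers posets, which are graded only when all outer corners lie on one antidiagonal. The polynomials $h_w$ include this case.

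The second concerns the $h^*$-polynomial of a lattice polytope, that is, the numerator of its Ehrhart polynomial; see the survey \cite{Bra16}. It is real-rooted for zonotopes \cite{BJM19}. Much less is known for generalized permutahedra, among which are the matroid polytopes of the unimodality conjecture of De Loera, Haws and K\"oppe \cite{DHK09}.

Most positive results on these problems rest either on real-rootedness, or on a symmetry of the coefficients that locates the peak in advance. We give a criterion that uses neither.

\subsection{Main results}
A sequence is \emph{unimodal} if it weakly increases and then weakly decreases, and a polynomial is unimodal if its sequence of coefficients is. Further terminology is recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main_schubert}
For every indecomposable permutation $w$ of length $\ell\geq 1$, the polynomial $h_w(t)$ is unimodal. Its coefficients satisfy, for $1\leq m\leq \ell-1$,
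\begin{equation}\label{eq:main}
h_m^2-h_{m-1}h_{m+1}\;\geq\;\frac{h_m\,(2h_m-h_{m-1}-h_{m+1})}{\ell+3}.
\end{equation}
\end{theorem}

This settles the unimodality part of the problem in \cite{NT20}. Inequality \eqref{eq:main} falls short of log-concavity, and we do not decide whether $h_w$ is log-concave or real-rooted.

The \emph{Ferrers poset} $P_\lambda$ consists of the cells $(i,k)$ of a partition $\lambda$, ordered componentwise. Call a labeling $\omega$ of $P_\lambda$ \emph{uniform} if the truth of $\omega(i,k)>\omega(i+1,k)$ depends only on $i$, and the truth of $\omega(i,k)>\omega(i,k+1)$ depends only on $k$. Natural labelings and column-strict labelings are uniform.

\begin{theorem}\label{thm:main_ferrers}
If $(P,\omega)$ is a disjoint union of uniformly labeled Ferrers posets, then $W_{P,\omega}(t)$ is unimodal. In particular, the homogeneous coordinate ring of any Schubert variety in a Grassmannian, in its Pl\"ucker embedding, has a unimodal $h$-vector.
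\end{theorem}

For a nonempty set $E\subseteq[n]$, let $\Delta_E\subset\bR^n$ be the convex hull of the standard basis vectors indexed by $E$. Minkowski sums of these simplices form the central family of generalized permutahedra in \cite{Pos09}. They include graphical zonotopes, Pitman--Stanley polytopes, graph associahedra and all nestohedra.

\begin{theorem}\label{thm:main_ehrhart}
For any nonempty subsets $E_1,\ldots,E_r$ of $[n]$, not necessarily distinct, the $h^*$-polynomial of $\Delta_{E_1}+\cdots+\Delta_{E_r}$ is unimodal.
\end{theorem}

Our last application holds for all permutations.

\begin{theorem}\label{thm:main_words}
For every permutation $w$, the numbers of reduced words of $w$ with $0,1,2,\ldots$ descents form a unimodal sequence.
\end{theorem}

All four statements are cases of Theorem~\ref{thm:criterion}, and \eqref{eq:main} holds in each of them. The coefficient $h_m$ counts points in $\Perm_{\ell+1}$. Imposing the same conditions in $\Perm_{\ell+3}$ gives a surface whose class records $h_{m-1}$, $h_m$ and $h_{m+1}$, and \eqref{eq:main} is the Hodge index theorem for that surface.

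The use of Hodge-type inequalities in enumeration goes back to Stanley \cite{Sta81} and Huh \cite{Huh12}; see Ross and Toma \cite{RT23} for Schur classes. The closest precedent for our argument is the work of Berget, Spink and Tseng \cite{BST23}, who obtain the log-concavity of matroid $h$-vectors from products of consecutive hypersimplex classes on the permutahedral variety.

\medskip
\noindent{\bf Outline of the article:} Section~\ref{sec:prelim} collects the facts we need on permutations and on intersection theory. Section~\ref{sec:klyachko} encodes numerators in Klyachko's algebra, and Section~\ref{sec:criterion} proves the criterion. Section~\ref{sec:schubert} deduces Theorems~\ref{thm:main_schubert}, \ref{thm:main_ferrers} and~\ref{thm:main_words}. Section~\ref{sec:simplices} constructs the varieties needed for Theorem~\ref{thm:main_ehrhart}. Section~\ref{sec:remarks} lists open questions.

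\section{Preliminaries}\label{sec:prelim}

\subsection{Permutations}
Let $\Red(w)$ be the set of reduced words of $w\in\sgrp_{p+1}$. All of them use the same set of letters, the \emph{support} of $w$. The permutation is \emph{indecomposable} if its support is $[p]=\{1,\ldots,p\}$. The permutation $1^j\times w$ is obtained by adding $j$ to every letter, and the notation $w\times 1^j$ appends $j$ fixed points. If $w$ has length $\ell$, Macdonald's identity \cite{Mac91} reads
\begin{equation}\label{eq:macdonald}
\nu_w(j)=\frac1{\ell!}\sum_{i_1\cdots i_\ell\in\Red(w)}(j+i_1)\cdots(j+i_\ell).
\end{equation}
We use it to view $\nu_w$ as a polynomial in $j$.

\subsection{The permutahedral variety}
Varieties are over $\bC$ and cohomology has rational coefficients. Let $V_0\subset V_1\subset\cdots\subset V_N=\bC^N$ be the tautological bundles on $\flag{N}$. Put $x_i=-c_1(V_i/V_{i-1})$ and $\varpi_i=x_1+\cdots+x_i$, with the convention that $\varpi_i=0$ unless $1\leq i\leq N-1$. Each $\varpi_i$ is nef. For $w\in\sgrp_N$, the class $\sigma_w=\schub_w(x_1,\ldots,x_N)$ is that of a Schubert variety of codimension $\ell(w)$.

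The variety $\Perm_N\subset\flag{N}$ is smooth, irreducible and of dimension $N-1$. We keep the same notation for classes restricted to it.

\begin{theorem}[Klyachko \cite{Kly85}; see {\cite[Sections 3.1 and 8]{NT20}}]\label{thm:klyachko}
In $H^*(\Perm_N)$ one has $\varpi_i(2\varpi_i-\varpi_{i-1}-\varpi_{i+1})=0$ for all $i$, and $\int\varpi_1\cdots\varpi_{N-1}=(N-1)!$. For $w\in\sgrp_N$ of length $\ell$,
\[
\sigma_w=\frac1{\ell!}\sum_{i_1\cdots i_\ell\in\Red(w)}\varpi_{i_1}\cdots\varpi_{i_\ell}.
\]
\end{theorem}

Write $\hh_a$ for the complete homogeneous symmetric function of degree $a$. For $0\leq k\leq N$ and $a\geq1$ we have, on $\Perm_N$,
\begin{equation}\label{eq:complete}
\hh_a(x_1,\ldots,x_k)=\frac{\varpi_k\varpi_{k+1}\cdots\varpi_{k+a-1}}{a!}.
\end{equation}
Indeed both sides vanish if $k=0$ or $k+a>N$. Otherwise the left side is the Schubert class of $s_{k+a-1}\cdots s_k$, which has a single reduced word.

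\subsection{Prime classes}
Let $X$ be a smooth irreducible projective variety. We call a class in $H^*(X)$ \emph{prime} if it is a nonnegative multiple of the class of an irreducible subvariety. The pushforward of a prime class is prime.

We need the Khovanskii--Teissier inequalities \cite[Section 1.6]{Laz04}: if $\gamma$ is a prime class of dimension $g$ and $\alpha,\beta$ are nef divisor classes, then
\begin{equation}\label{eq:KT}
\Big(\int\gamma\,\alpha^{g-i}\beta^{i}\Big)_{0\leq i\leq g}\quad\text{is log-concave.}
\end{equation}
For $g=2$ this is the Hodge index theorem. The next two lemmas are standard sources of prime classes.

\begin{lemma}\label{lem:fiber}
Let $G$ be an irreducible variety and let $\cZ\subseteq X\times G$ be an irreducible closed subvariety. For general $z\in G$, the class of the fiber $\cZ_z\subseteq X$ is prime.
\end{lemma}

\begin{proof}
If $\cZ$ does not dominate $G$, the class is zero. Otherwise take a resolution of singularities $\widetilde\cZ\to\cZ$ and the Stein factorization $\widetilde\cZ\to G'\to G$. The variety $G'$ is irreducible. Over a dense open subset of it, $\widetilde\cZ\to G'$ is smooth and proper with connected fibers. These fibers are irreducible, and they all push forward to the same class on $X$. For general $z$, the class $[\cZ_z]$ is the sum of $\deg(G'\to G)$ copies of that class.
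\end{proof}

\begin{lemma}\label{lem:pullback}
Let $F$ be a product of complete flag varieties and $\psi\colon X\to F$ a morphism. Then $\psi^*$ sends prime classes to prime classes. In particular, a product of prime classes on $\flag{N}$ is prime.
\end{lemma}

\begin{proof}
A product $G$ of general linear groups acts transitively on $F$ with connected stabilizers. Let $Y\subseteq F$ be irreducible, and put $\cZ=\{(y,z)\in X\times G:\psi(y)\in zY\}$. This is a fiber bundle over $X$. Its fiber is isomorphic to the preimage of $Y$ under an orbit map $G\to F$, so $\cZ$ is irreducible. By Kleiman's theorem \cite{Kle74}, the general fiber $\cZ_z$ has class $\psi^*[Y]$, and Lemma~\ref{lem:fiber} applies. For the last claim, take $\psi$ to be the diagonal map.
\end{proof}

\section{Numerators and Klyachko's algebra}\label{sec:klyachko}

We work in the infinite version of Klyachko's algebra studied by Nadeau and Tewari \cite{NT21},
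\[
\cK=\bQ[u_i:i\in\bZ]\,\big/\,\big(u_i(2u_i-u_{i-1}-u_{i+1}):i\in\bZ\big).
\]
The two lemmas below are reformulations of results in \cite{BST23,NT20,NT21}. We include their short proofs.

There are two kinds of ring homomorphisms out of $\cK$:
\[
\spe\colon\cK\to\bQ[j],\quad u_i\mapsto j+i,
\qquad\qquad
\rho_{N,k}\colon\cK\to H^*(\Perm_N),\quad u_i\mapsto\varpi_{i+k}.
\]
The second is well defined by Theorem~\ref{thm:klyachko}. For an integer interval $[a,b]$, put
\[
e_{[a,b]}=\frac{u_au_{a+1}\cdots u_b}{(b-a+1)!},
\]
with $e_\emptyset=1$. Write $\bar e_{[a,b]}$ for the same expression in the $\varpi_i$. Thus $\bar e_{[a,b]}=0$ unless $[a,b]\subseteq[1,N-1]$, and $\int_{\Perm_N}\bar e_{[1,N-1]}=1$.

\begin{lemma}\label{lem:rule}
For $a\leq b$ and $a-1\leq c\leq b+1$,
\[
u_c\,e_{[a,b]}=(b+1-c)\,e_{[a-1,b]}+(c-a+1)\,e_{[a,b+1]}.
\]
\end{lemma}

\begin{proof}
By the defining relations, the function $c\mapsto u_c\,e_{[a,b]}$ has vanishing second differences at $a,\ldots,b$. It is therefore affine on $[a-1,b+1]$, and the formula is clear at the two endpoints.
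\end{proof}

\begin{definition}
A homogeneous element of $\cK$ of positive degree is \emph{connected} if it is a linear combination of monomials, in each of which the set of indices is an interval meeting $\{0,1\}$.
\end{definition}

A product of connected elements is connected.

\begin{lemma}\label{lem:expansion}
A connected element $f$ of degree $\ell$ can be written
\begin{equation}\label{eq:expansion}
f=\sum_{m=0}^{\ell}h_m\,e_{[1-m,\ell-m]},
\qquad\text{where}\qquad
\sum_{j\geq0}\spe(f)(j)\,t^j=\frac{\sum_{m=0}^\ell h_mt^m}{(1-t)^{\ell+1}}.
\end{equation}
\end{lemma}

\begin{proof}
A monomial whose set of indices is an interval $I$ is a scalar multiple of $e_I$ times a product of generators $u_c$ with $c\in I$. By Lemma~\ref{lem:rule}, it is a combination of elements $e_J$ with $J\supseteq I$. The intervals of size $\ell$ that meet $\{0,1\}$ are the $[1-m,\ell-m]$ with $0\leq m\leq\ell$. Finally, $\spe(e_{[1-m,\ell-m]})=\binom{j+\ell-m}{\ell}$ has generating series $t^m/(1-t)^{\ell+1}$.
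\end{proof}

\begin{example}
The element $f=(u_1^2u_2+u_1u_2^2)/6$ has $\spe(f)=\nu_{321}$. Lemma~\ref{lem:rule} gives
\[
f=\tfrac13(u_1+u_2)e_{[1,2]}=e_{[1,3]}+e_{[0,2]},
\]
so $h_{321}(t)=1+t$.
\end{example}

\section{A criterion for unimodality}\label{sec:criterion}

\begin{definition}
A homogeneous element $f\in\cK$ is \emph{geometric} if, for all $N\geq1$ and $0\leq k\leq N-1$, the class $\rho_{N,k}(f)$ is the restriction to $\Perm_N$ of a prime class on $\flag{N}$.
\end{definition}

By Lemma~\ref{lem:pullback}, each $\rho_{N,k}(f)$ is then prime, and a product of geometric elements is geometric.

\begin{theorem}\label{thm:criterion}
Let $f\in\cK$ be connected and geometric of degree $\ell$, and define $h_0,\ldots,h_\ell$ by \eqref{eq:expansion}. This sequence is nonnegative, has no internal zeros, and satisfies \eqref{eq:main}. In particular it is unimodal.
\end{theorem}

\begin{proof}
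We apply $\rho_{N,k}$ to \eqref{eq:expansion} for various $N$ and $k$. Only the intervals that are shifted into $[1,N-1]$ survive. On $\Perm_N$, Lemma~\ref{lem:rule} gives
\begin{equation}\label{eq:ends}
\begin{aligned}
\varpi_c\,\bar e_{[1,b]}&=c\,\bar e_{[1,b+1]}&&\text{for }0\leq c\leq b+1,\\
\varpi_c\,\bar e_{[a,N-1]}&=(N-c)\,\bar e_{[a-1,N-1]}&&\text{for }a-1\leq c\leq N.
\end{aligned}
\end{equation}

\smallskip\noindent{\bf Nonnegativity.} We have $\rho_{\ell+1,m}(f)=h_m\bar e_{[1,\ell]}$. Hence $h_m$ is the degree of a prime class of dimension $0$.

\smallskip\noindent{\bf No internal zeros.} Suppose that $h_a,h_b>0$ with $g=b-a\geq2$, and that $h_m=0$ for $a<m<b$. Take $N=\ell+g+1$. Then
\[
\gamma=\rho_{N,b}(f)=h_b\,\bar e_{[1,\ell]}+h_a\,\bar e_{[g+1,N-1]}
\]
is a prime class of dimension $g$. Since $g\leq\ell$, we may use \eqref{eq:ends} repeatedly with $c\in\{\ell,\ell+1\}$, and we find
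\[
\int\gamma\,\varpi_\ell^{\,g-i}\varpi_{\ell+1}^{\,i}=h_b\,\ell^{g-i}(\ell+1)^i+h_a\,(g+1)^{g-i}g^i .
\]
This is a sum of two positive geometric sequences with different ratios. It is strictly log-convex in $i$, which contradicts \eqref{eq:KT}.

\smallskip\noindent{\bf The inequality.} Let $1\leq m\leq\ell-1$ and $N=\ell+3$. Write $(A,B,C)=(h_{m+1},h_m,h_{m-1})$. Then
\[
\gamma=\rho_{N,m+1}(f)=A\,\bar e_{[1,N-3]}+B\,\bar e_{[2,N-2]}+C\,\bar e_{[3,N-1]}
\]
is a prime class of dimension $2$. For $2\leq c\leq N-2$, Lemma~\ref{lem:rule} gives
\[
\varpi_c\,\gamma=\big(cA+(N-1-c)B\big)\,\bar e_{[1,N-2]}+\big((c-1)B+(N-c)C\big)\,\bar e_{[2,N-1]}.
\]
Multiply by $\varpi_d$, where $2\leq d\leq N-2$, and use \eqref{eq:ends}:
\begin{equation}\label{eq:form}
\int\gamma\,\varpi_c\varpi_d=cd\,A+\big(c(N-d)+d(N-c)-N\big)B+(N-c)(N-d)\,C .
\end{equation}
The right side equals $v_c^{\mathsf T}Qv_d$, where
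\[
v_c=\begin{pmatrix}c\\N-c\end{pmatrix},\qquad
Q=\frac1N\begin{pmatrix}NA-B&(N-1)B\\(N-1)B&NC-B\end{pmatrix}.
\]
We have $N\geq5$, so we may take $c,d\in\{2,3\}$. By \eqref{eq:KT}, the resulting $2\times2$ matrix of intersection numbers has nonpositive determinant. Since $v_2$ and $v_3$ are linearly independent, $\det Q\leq0$. That is,
\begin{equation}\label{eq:product_form}
(NA-B)(NC-B)\leq(N-1)^2B^2 .
\end{equation}
Expanding gives $N(B^2-AC)\geq B(2B-A-C)$, which is \eqref{eq:main}.

\smallskip\noindent{\bf Unimodality.} If the sequence is not unimodal, some strict decrease is followed later by a strict increase. At the last strict decrease before that increase we have $h_{m-1}>h_m\leq h_{m+1}$. Moreover $h_m>0$, because there are no internal zeros. In the notation above, $NC-B>(N-1)B>0$ and $NA-B\geq(N-1)B$. This contradicts \eqref{eq:product_form}.
\end{proof}

\begin{example}
For $f=u_1^3$, the numerator of $\spe(f)=(j+1)^3$ is the Eulerian polynomial $1+4t+t^2$. Take $m=1$, so that $N=6$ and $\gamma=\varpi_3^3$. With $c=d=3$, formula \eqref{eq:form} gives $\int_{\Perm_6}\varpi_3^5=9+12\cdot4+9=66$. As expected, this is the number of permutations in $\sgrp_5$ with two descents.
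\end{example}

\section{Schubert polynomials, Ferrers posets and reduced words}\label{sec:schubert}

\subsection{Indecomposable permutations}
Let $w\in\sgrp_{p+1}$ be indecomposable of length $\ell\geq1$. For $0\leq s\leq p$, put
\[
f_{w,s}=\frac1{\ell!}\sum_{i_1\cdots i_\ell\in\Red(w)}u_{i_1-s}\cdots u_{i_\ell-s}.
\]

\begin{proposition}\label{prop:schubert}
The element $f_{w,s}$ is connected and geometric, and $\spe(f_{w,s})=\nu_w(j-s)$.
\end{proposition}

\begin{proof}
In every monomial the set of indices is $[1-s,p-s]$, which meets $\{0,1\}$. The value of $\spe$ is given by \eqref{eq:macdonald}. If $[k+1-s,k+p-s]\subseteq[1,N-1]$, then $\rho_{N,k}(f_{w,s})$ is the restriction of $\sigma_{1^{k-s}\times w}$ by Theorem~\ref{thm:klyachko}. Otherwise it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main_schubert}]
Apply Theorem~\ref{thm:criterion} to $f_{w,0}$.
\end{proof}

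Indecomposability cannot be dropped. The following statement was observed experimentally in \cite[Section 9.2]{NT20}.

\begin{proposition}
If the support of $w$ is not an interval, then the numerator of $\nu_w$ has a negative coefficient.
\end{proposition}

\begin{proof}
Write $\nu_w(j)=\sum_mh_m\binom{j+\ell-m}{\ell}$, and suppose that all $h_m\geq0$. For integers $c\geq1$, the quantity
\[
(-1)^\ell\nu_w(-c)=\sum_mh_m\binom{c+m-1}{\ell}
\]
is then nonnegative and weakly increasing in $c$. By \eqref{eq:macdonald} it vanishes when $c$ is the largest letter $p$ of the support, so it vanishes for all $c\in[p]$.

Now pick $c\in[p]$ outside the support. All reduced words of $w$ have the same number of letters smaller than $c$. The terms of \eqref{eq:macdonald} at $j=-c$ are therefore nonzero and of the same sign, a contradiction.
\end{proof}

\subsection{Ferrers posets}
For a nonempty labeled poset $(P,\omega)$, let $\Omega_{P,\omega}(j)$ be the number of $(P,\omega)$-partitions with values in $\{0,\ldots,j\}$. This is a polynomial in $j$ of degree $|P|$ which vanishes at $j=-1$, and its numerator is $W_{P,\omega}(t)$ \cite[Section 3.15]{Sta12}. It is multiplicative under disjoint unions.

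\begin{proof}[Proof of Theorem~\ref{thm:main_ferrers}]
Consider first a single uniformly labeled Ferrers poset. Write $\Omega=\Omega_{P_\lambda,\omega}$, and let $s\geq0$ be the least integer with $\Omega(s)\neq0$. Uniform labelings are those compatible with a signature in the sense of \cite[Section 7.2]{NT20}. The bijection with flagged tableaux in \cite[Section 7.3]{NT20} provides a vexillary permutation $v$ of shape $\lambda$ with $\Omega(j+s)=\nu_v(j)$ for all $j\geq0$.

The support of a vexillary permutation is an interval \cite[Proposition 7.2]{NT20}, say $[q,p]$. By \eqref{eq:macdonald}, the integer roots of $\nu_v$ are exactly $-p,\ldots,-q$. Since $\Omega(s-1)=\Omega(-1)=0$, both $-1$ and $-s-1$ are roots. Hence $q=1$ and $s<p$. Thus $v$ is an indecomposable element of $\sgrp_{p+1}$, and $\Omega=\spe(f_{v,s})$.

For a disjoint union, $\Omega_{P,\omega}$ is the image under $\spe$ of a product of such elements. This product is connected and geometric, so Theorem~\ref{thm:criterion} applies.

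Finally, consider the Grassmannian Schubert variety of dimension $|\lambda|$ indexed by $\lambda$. By Hodge's standard monomial basis \cite{Hod43}, its Hilbert function at $j$ counts multichains $\mu_1\subseteq\cdots\subseteq\mu_j\subseteq\lambda$ of partitions. This number is $\Omega_{P_\lambda,\omega}(j)$ for a natural labeling $\omega$.
\end{proof}

\subsection{Reduced words}
Let $w\in\sgrp_n$ have length $\ell\geq1$. Its Stanley symmetric function \cite{Sta84} is
\[
F_w=\sum_{i_1\cdots i_\ell\in\Red(w)}\ \sum_{b}x_{b_1}\cdots x_{b_\ell},
\]
where the inner sum is over $1\leq b_1\leq\cdots\leq b_\ell$ with $b_q<b_{q+1}$ whenever $i_q<i_{q+1}$. The Billey--Jockusch--Stanley formula \cite{BJS93} shows that
\begin{equation}\label{eq:stanley}
F_w(x_1,\ldots,x_\kappa)=\schub_{1^\kappa\times w}(x_1,\ldots,x_\kappa,0,0,\ldots).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main_words}]
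Express $F_w$ as a polynomial in the $\hh_a$, and let $f\in\cK$ be the result of substituting $e_{[1,a]}$ for $\hh_a$. This element is connected. Since $\spe(e_{[1,a]})=\hh_a(1^{j+1})$, we have
\[
\spe(f)=F_w(1^{j+1})=\sum_{\mathbf i\in\Red(w)}\binom{j+\ell-\mathrm{asc}(\mathbf i)}{\ell},
\]
where $\mathrm{asc}$ counts ascents. So $h_m$ is the number of reduced words with $m$ ascents, or equivalently with $\ell-1-m$ descents.

It remains to show that $f$ is geometric. Put $\kappa=k+1$. By \eqref{eq:complete}, $\rho_{N,k}(f)=F_w(x_1,\ldots,x_\kappa)$. Consider the morphism $\flag{N}\to\flag{N+n}$ that sends $V_\bullet$ to
\[
V_1\subset\cdots\subset V_\kappa\subset V_\kappa\oplus\bC\subset\cdots\subset V_\kappa\oplus\bC^n\subset V_{\kappa+1}\oplus\bC^n\subset\cdots\subset V_N\oplus\bC^n .
\]
By \eqref{eq:stanley}, it pulls $\sigma_{1^\kappa\times w}$ back to $F_w(x_1,\ldots,x_\kappa)$. This class is prime by Lemma~\ref{lem:pullback}.
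\end{proof}

\section{The case of Minkowski sums of simplices}\label{sec:simplices}

\subsection{The Ehrhart polynomial in Klyachko's algebra}
Let $P=\Delta_{E_1}+\cdots+\Delta_{E_r}$ have dimension $\ell\geq1$. Let $W_i\subset\bC^n$ be the space of vectors supported on $E_i$ with coordinate sum zero. Then $W=W_1+\cdots+W_r$ has dimension $\ell$. Put
\[
\cI=\Big\{a\in\bZ_{\geq0}^r:\ \sum_{i\in J}a_i\leq\dim\sum_{i\in J}W_i\ \text{ for all }J\subseteq[r]\Big\},
\qquad |a|=a_1+\cdots+a_r .
\]
By Rado's theorem \cite{Rad42}, $a\in\cI$ if and only if one can choose $a_i$ vectors in each $W_i$ so that all $|a|$ of them are linearly independent.

The dimension of $\sum_{i\in J}W_i$ is $|\bigcup_{i\in J}E_i|$ minus the number of connected components of the hypergraph $(E_i)_{i\in J}$. So $\cI$ is also defined by the inequalities $\sum_{i\in J}a_i\leq|\bigcup_{i\in J}E_i|-1$ for nonempty $J$. Postnikov's lattice point formula \cite[Theorem 11.3]{Pos09}, with the summand $\Delta_{[n]}$ added with coefficient $0$, therefore states that
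\begin{equation}\label{eq:postnikov}
|jP\cap\bZ^n|=\sum_{a\in\cI}\ \prod_{i=1}^r\frac{j(j+1)\cdots(j+a_i-1)}{a_i!}.
\end{equation}
The right side is $\spe(f_P)$, where
\begin{equation}\label{eq:fP}
f_P=\sum_{a\in\cI}(u_1-u_0)^{\ell-|a|}\prod_{i=1}^re_{[0,a_i-1]} .
\end{equation}
In each monomial of $f_P$, the set of indices is $\{1\}$ or an interval starting at $0$. Hence $f_P$ is connected. By Theorem~\ref{thm:criterion}, the next statement implies Theorem~\ref{thm:main_ehrhart}.

\begin{proposition}\label{prop:fP}
The element $f_P$ is geometric.
\end{proposition}

\begin{example}
For the pentagon $P=\Delta_{\{1,2\}}+\Delta_{\{2,3\}}+\Delta_{\{1,2,3\}}$ we find
\[
f_P=(u_1-u_0)^2+3(u_1-u_0)u_0+3u_0^2+e_{[0,1]}=e_{[1,2]}+5e_{[0,1]}+e_{[-1,0]} .
\]
Thus $h^*_P(t)=1+5t+t^2$.
\end{example}

\subsection{An equivariant class}
Let $C\subseteq\bigoplus_{i=1}^r(W_i\oplus\bC)$ be the closure of
\[
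C^\circ=\Big\{(y_i,t_i)_{i\in[r]}:\ t_1\cdots t_r\neq0,\ \ \sum_i y_i/t_i=0\Big\}.
\]
It is irreducible of codimension $\ell$. Let $T=(\bC^*)^r\times\bC^*$, with basic characters $\xi_1,\ldots,\xi_r,x$. We let $T$ act with weight $\xi_i$ on $W_i$ and with weight $\xi_i-x$ on the $i$th copy of $\bC$. Then $C$ is $T$-stable, so it has an equivariant class $[C]\in\bQ[\xi_1,\ldots,\xi_r,x]$.

Put $g_0(\xi)=1$, and $g_a(\xi)=\xi^{a-1}(\xi-x)$ for $a\geq1$. The next lemma is a variant of known computations for closures of linear spaces in products of projective spaces \cite{AB16,EL24,Li18}.

\begin{lemma}\label{lem:cone}
We have
\[
[C]=\sum_{a\in\cI}x^{\ell-|a|}\prod_{i=1}^r g_{a_i}(\xi_i).
\]
\end{lemma}

\begin{proof}
Since $g_a$ is monic of degree $a$, we can write $[C]=\sum_{|a|\leq\ell}c_a\,x^{\ell-|a|}\prod_ig_{a_i}(\xi_i)$ with $c_a\in\bQ$.

Fix $M>\ell$ and linear surjections $\bC^M\to W_i$. Let $L$ be the kernel of the resulting map $(\bC^M)^r\to W$, and let $\overline L$ be its closure in $\bP(\bC^M\oplus\bC)^r$. The last factor of $T$ acts on this product by scaling $(\bC^M)^r$. The equivariant cohomology ring of the product is $\bQ[\xi_1,\ldots,\xi_r,x]$ modulo the relations $\xi_i^M(\xi_i-x)=0$. In the $i$th factor, $\xi_i$ is the class of a hyperplane through the origin, and $\xi_i-x$ is the class of the hyperplane at infinity.

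The affine multicone over $\overline L$ is the preimage of $C$ under a linear surjection, so $[\overline L]=[C]$. For $0\leq a,b\leq M$, the equivariant integral of $\xi^{M-a}g_b(\xi)$ over $\bP(\bC^M\oplus\bC)$ is $1$ if $b=a$. It vanishes for degree reasons if $b<a$, and by the relation if $b>a$. Therefore
\begin{equation}\label{eq:ca}
c_a\,x^{\ell-|a|}=\int[\overline L]\prod_{i=1}^r\xi_i^{M-a_i}.
\end{equation}

We compute this integral one factor at a time. Let $L'\subseteq(\bC^M)^r$ be a linear subspace, and let $H$ be a general hyperplane through the origin of the $i$th factor. We claim that
\[
\xi_i\,[\overline{L'}]=
\begin{cases}
x\,[\overline{L'\cap H}]&\text{if $L'$ projects to zero in the $i$th factor,}\\
[\overline{L'\cap H}]&\text{otherwise.}
\end{cases}
\]
In the first case $L'\cap H=L'$, and $\overline{L'}$ misses the $i$th hyperplane at infinity. In the second case $H$ meets $L'$ transversally, so we need only check that $\overline H$ contains no irreducible component $D$ of $\overline{L'}\setminus L'$. As $H$ is general, such a $D$ would project to the origin of the $i$th factor. But translations by $L'$ extend to $\overline{L'}$ and preserve $D$, and some of them move that origin. This proves the claim.

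It follows that the right side of \eqref{eq:ca} is a power of $x$ times $\int[\overline{L''}]$, where $L''=L\cap\bigoplus_iU_i$ for general subspaces $U_i\subset\bC^M$ of dimension $a_i$. This last integral is $1$ if $L''=0$, and it vanishes otherwise for degree reasons. By Rado's theorem, $L''=0$ if and only if $a\in\cI$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fP}}
Fix $0\leq k\leq N-1$. By \eqref{eq:complete} and \eqref{eq:fP}, $\rho_{N,k}(f_P)$ is the restriction of the class
\begin{equation}\label{eq:target}
\sum_{a\in\cI}x_{k+1}^{\ell-|a|}\prod_{i=1}^r\hh_{a_i}(x_1,\ldots,x_k)\in H^*(\flag{N}).
\end{equation}
We show that this class is prime.

Let $\pi\colon\cB\to\flag{N}$ be the fiber product of $r$ copies of the bundle of lines in $V_{k+1}$. Let $\widehat\cB\to\cB$ be the principal $T$-bundle whose points consist of a flag $V_\bullet$, nonzero vectors $v_1,\ldots,v_r\in V_{k+1}$, and a nonzero vector $\epsilon\in V_{k+1}/V_k$. The character $\xi_i$ then corresponds to the hyperplane class of the $i$th projective bundle, and $x$ corresponds to $x_{k+1}$.

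Let $\Phi$ be the vector space of tuples of linear maps $\phi_i\colon\bC^N\to W_i$ and $\psi_i\colon\bC^N\to\bC^k$, for $i\in[r]$. Define
\[
\Psi\colon\widehat\cB\times\Phi\longrightarrow\bigoplus_{i=1}^r(W_i\oplus\bC)\ \oplus\ (\bC^k)^r,
\qquad
\Psi=\Big(\big(\phi_i(v_i),\,\bar v_i/\epsilon\big)_i,\ \big(\psi_i(v_i)\big)_i\Big),
\]
where $\bar v_i$ is the image of $v_i$ in $V_{k+1}/V_k$. This map is $T$-equivariant, with weight $\xi_i$ on the $i$th copy of $\bC^k$. It is also a submersion. Indeed, varying $\phi_i$ and $\psi_i$ changes $\phi_i(v_i)$ and $\psi_i(v_i)$ arbitrarily while fixing the other coordinates, and varying $v_i$ changes $\bar v_i/\epsilon$ arbitrarily.

Hence $\Psi^{-1}(C\times\{0\})$ descends to a reduced closed subscheme $\cZ\subseteq\cB\times\Phi$ of class
\begin{equation}\label{eq:Zclass}
[C]\,\prod_{i=1}^r\xi_i^{k}.
\end{equation}
Since $\Psi$ is open, the part of $\cZ$ that comes from $C^\circ\times\{0\}$ is dense in $\cZ$. This part lies over the open subset of $\cB$ where all the $\bar v_i$ are nonzero. Over each point of that subset, it is cut out of $\Phi$ by $\ell+rk$ independent linear equations. It is thus a vector bundle over an irreducible variety, and $\cZ$ is irreducible.

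The general fiber of $\cZ\to\Phi$ has class \eqref{eq:Zclass} in $H^*(\cB)$. By Lemma~\ref{lem:fiber} this class is prime, and so is its pushforward by $\pi$.

To compute the pushforward, recall that on a single projective bundle $\xi^{k+a}$ pushes forward to the Segre class $\hh_a(x_1,\ldots,x_{k+1})$. So $\xi^kg_0(\xi)$ pushes forward to $1$, and for $a\geq1$ the class $\xi^kg_a(\xi)$ pushes forward to
\[
\hh_a(x_1,\ldots,x_{k+1})-x_{k+1}\hh_{a-1}(x_1,\ldots,x_{k+1})=\hh_a(x_1,\ldots,x_k).
\]
By Lemma~\ref{lem:cone}, the pushforward of \eqref{eq:Zclass} is \eqref{eq:target}. This proves Proposition~\ref{prop:fP}, and with it Theorem~\ref{thm:main_ehrhart}.\qed

\section{Further remarks}\label{sec:remarks}

\subsection{}
Connected geometric elements are closed under multiplication. So Theorem~\ref{thm:criterion} applies to the numerator of any product of the polynomials $\nu_w(j-s)$, $F_w(1^{j+1})$ and $|jP\cap\bZ^n|$ considered above.

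\subsection{}
The right side of \eqref{eq:main} is negative at every index where the sequence is positive and strictly convex. This is why the argument does not give log-concavity. It would be interesting to know whether the correction term can be removed for the polynomials $h_w$, starting with naturally labeled Ferrers posets.

\subsection{}
Any labeled poset $(P,\omega)$ of size $\ell$ defines a connected element
\[
\sum_\pi e_{[1-\mathrm{des}(\pi),\,\ell-\mathrm{des}(\pi)]},
\]
where $\pi$ runs over its linear extensions. For which labeled posets is this element geometric? Skew shapes are the first case to examine. The same question can be asked of lattice polytopes. Matroid polytopes are in general only \emph{signed} Minkowski sums of simplices, so Theorem~\ref{thm:main_ehrhart} does not settle the conjecture of \cite{DHK09}.

\end{document}
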